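\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The inverse problem for vanishing periods.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

The periods of all holomorphic forms over given vanishing cycles of an isolated hypersurface singularity generate a geometric (a,b)-module. We prove that every geometric (a,b)-module is obtained in this way. The monodromy theorem and the bounds on the spectrum give a lower bound $\nu$ for the number of variables needed. We show that $5\nu+3$ variables suffice, whatever the rank of the module and the order of its monodromy eigenvalues.

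We then prove a converse to Griffiths transversality: an algebraic family of geometric (a,b)-modules, inside a fixed space of asymptotic expansions, is the family of period modules of a $\mu$-constant family over horizontal complex cycles if and only if it is transversal. Here $9\nu+1$ variables suffice, for any smooth affine base. Finally we give a geometric (a,b)-module which is a direct summand of no Brieskorn module.

\parag{AMS Classification} 32S25, 32S30, 32S40.

\parag{Key words} Vanishing period, Brieskorn module, (a,b)-module, theme, $\mu$-constant family, Griffiths transversality.

\tableofcontents

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$, $n\ge2$, be a holomorphic germ with an isolated critical point, and let $H(f)$ be the $(n-1)$-th homology of its Milnor fiber, with complex coefficients. A class $\gamma\in H(f)$ and a holomorphic $n$-form $\omega$ define the {\bf vanishing period}
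$$ s\longmapsto \int_{\gamma_s}\frac{\omega}{df}, $$
which has an expansion in terms $s^{\alpha-1}(\log s)^j$, with $\alpha$ rational and positive. On the space $\Xi$ of such expansions act the multiplication $a$ by $s$ and the integration $b$ from $0$. In [B.11], Barlet calls {\bf theme} the module generated by one expansion, and he constructs versal families of themes in order to obtain analytic invariants of degenerations.

If we fix $\gamma$ and let $\omega$ vary, the expansions generate a module $P(f,\gamma)\subset\Xi$ which depends on the pair $(f,\gamma)$ only. We call it the {\bf period module}. In the same way a finite system of cycles, that is an element $\Gamma\in H(f)\otimes V$ with $V$ a finite dimensional vector space, defines $P(f,\Gamma)\subset\Xi\otimes V$. Up to isomorphism, these are the torsion free quotients of the Brieskorn module $E_f$. Three restrictions on them are classical.
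\begin{enumerate}
\item They are {\bf geometric}: they are regular, and the roots of their Bernstein polynomial are negative rational numbers ([Br.70], [M.74], [K.76]).
\item The monodromy theorem and the bounds on the spectrum bound an integer, which we call their {\bf level}, by the number $n$ of variables (see section 2.1).
\item In a $\mu$-constant family they satisfy {\bf Griffiths transversality}: they are stable by $b\,\partial/\partial t$ for each parameter $t$ (see [S.91]).
\end{enumerate}
We show in this article that there is no other restriction, apart from a constant factor in the number of variables.

Barlet proved that each geometric (a,b)-module embeds in some $\Xi\otimes V$ ([B.09], see also [B.21]). This realizes it by formal expansions, but does not produce a singularity. In the other direction, differential equations for periods have been computed for special classes of polynomials, for instance in [B.13]. Classifying spaces for Brieskorn lattices, with their period maps and horizontal directions, are studied in [S.91], [H.99] and [H-S.08]. To our knowledge, it was not known which modules, or which horizontal families, come from singularities. The difficulty is to control all the forms at once. Finding one form with a prescribed period is not enough, since the other forms will in general enlarge the module.

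\bigskip

Our main results are the following.
\begin{itemize}
\item The realization theorem \ref{main}: each geometric (a,b)-module of level $\nu$ is the period module of an explicit isolated singularity in $5\nu+3$ variables, and at least $\nu$ variables are needed.
\item The corollary \ref{themes}: all primitive themes with given fundamental invariants are period modules of one and the same singularity, over a cycle which depends linearly on the generator.
\item The theorem \ref{family}, a converse to Griffiths transversality: an algebraic family of lattices of level $\le\nu$ over a smooth affine variety comes from a $\mu$-constant family with horizontal cycles if and only if it is transversal, and then $9\nu+1$ variables suffice.
\item The theorem \ref{summand}: in the realization theorem, quotients cannot be replaced by direct summands.
\end{itemize}

As in [B.11], cycles have complex coefficients, and our proofs use this. We do not characterize the full Brieskorn modules $E_f$, and we do not claim that the factors $5$ and $9$ are optimal.

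\section{Preliminaries.}

\subsection{Geometric (a,b)-modules and their level.}

We refer to [B.11], section 2, for (a,b)-modules and for the algebra $\A$, the $b$-adic completion of the algebra generated by $a,b$ with $ab-ba=b^2$. We apply to expansions the termwise Laplace transform $\varphi\mapsto\int_0^\infty e^{-s/b}\varphi(s)\,ds$. Then
$$ \Xi=\bigoplus_{\lambda\in\Q\cap]0,1]}\Xi_\lambda,\qquad \Xi_\lambda=b^\lambda\,\C[[b]][\log b],\qquad a=b^2\partial_b , $$
and $b$ acts by multiplication. We write $\Xi_\lambda^{(k)}$ for the part of $\Xi_\lambda$ of degree $\le k$ in $\log b$. The exponents of an expansion are the numbers $\alpha$ such that a term $b^\alpha(\log b)^j$ occurs in it, and its order is the least exponent. Put $\vartheta:=b\partial_b=b^{-1}a$. We shall often use that
\begin{equation}\label{inA}
b^iQ(\vartheta)\in\A\quad\text{for each polynomial $Q$ of degree $\le i$.}
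\end{equation}

The geometric (a,b)-modules are, up to isomorphism, the $\A$-submodules of the modules $\Xi\otimes V$ which are finitely generated over $\C[[b]]$ ([B.09], theorem 4.2.1). For such an $E\subset\Xi\otimes V$, define its {\bf Deligne lattice}
$$ D(E):=E[b^{-1}]\cap(\Xi\otimes V). $$
It is closed and stable by $\vartheta$, so it is the product of the generalized eigenspaces of $\vartheta$ in $E[b^{-1}]$ for the positive eigenvalues. In particular it does not depend on the embedding. We have $D(E)=\C[[b]]\otimes D_0$, where $D_0$ is the finite dimensional space of its elements whose exponents lie in $]0,1]$.

\begin{defn}
The {\bf level} $\nu(E)$ is the least integer $\nu\ge1$ such that $b^{\nu-1}D(E)\subset E$ and all elements of $E$ have degree $<\nu$ in $\log b$.
\end{defn}

The second condition says that the Jordan blocks of $\vartheta$ have size $\le\nu$, so the level does not depend on the embedding either. It bounds neither the rank of $E$ nor the denominators of the exponents.

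The (completed) Brieskorn module of an isolated singularity $f$ in $n$ variables is
\begin{equation}\label{Ef}
E_f=\C[[x,b]]\Big/\sum_{i=1}^n(\partial_if-b\,\partial_i)\,\C[[x,b]],\qquad a=f+b^2\partial_b ,
\end{equation}
where a function $h$ stands for the form $h\,dx$. We use the following known facts.
\begin{enumerate}[(F1)]
\item Taking the expansions of vanishing periods gives an isomorphism $H(f)\simeq \mathrm{Hom}_{\A}(E_f,\Xi)$ ([B.05], recalled in [B.11], section 2.1). By definition, $P(f,\Gamma)$ is the image of the map $E_f\to\Xi\otimes V$ given by $\Gamma$.
\item $\nu(E_f)\le n$. The condition on logarithms is the monodromy theorem. The inclusion $b^{n-1}D(E_f)\subset E_f$ holds because the spectrum lies in $]0,n[$ (see [S-S.85], [S.89], or [H.02], chapter 10).
\item In a $\mu$-constant family $(f_t)$ over a complex manifold, the spaces $H(f_t)$ form a local system. For a horizontal section $\gamma$ and a holomorphic family of forms $\omega$, the coefficients of the expansion $I_\gamma(\omega)$ of the period are holomorphic in $t$. Moreover $b\,\xi I_\gamma(\omega)=b\,I_\gamma(\xi\omega)-I_\gamma(\xi(f)\omega)$ for each vector field $\xi$ on the base (see [A-G-V], [S.91], [H.02]).
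\end{enumerate}

\subsection{Formal periods.}

Let $T$ be a smooth connected complex affine variety, possibly a point, and let $R$ be its ring of regular functions. Define $\Xi_R$ like $\Xi$, with $R[[b]]$ in place of $\C[[b]]$. Let $\Omega^p$ be the module of $p$-forms in $x_1,\dots,x_n$ with coefficients in $R[x]$. The derivations of $R$ act on these modules coefficientwise. For $p\in\Z^n$ with positive entries we put
$$ \omega_p:=x^p\,\frac{dx_1\wedge\dots\wedge dx_n}{x_1\cdots x_n}. $$

\begin{defn}
Let $f\in R[x]$. A {\bf formal period} of $f$ is an $R$-linear map $I:\Omega^n\to\Xi_R\otimes V$, with values in a finitely generated $R[[b]]$-submodule, such that
\begin{enumerate}[(P1)]
\item $I(df\wedge\eta)=b\,I(d\eta)$ for $\eta\in\Omega^{n-1}$;
\item $I(f\omega)=a\,I(\omega)$;
\item $b\,\xi I(\omega)=b\,I(\xi\omega)-I(\xi(f)\omega)$ for each derivation $\xi$ of $R$;
\item the order of $I(\omega_p)$ tends to infinity with $|p|$.
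\end{enumerate}
We denote by $P(I)$ the $R[[b]]$-module generated by the image of $I$.
\end{defn}

\parag{Remarks}
\begin{enumerate}
\item By (P2) and (P3), $P(I)$ is stable by $a$ and by all the operators $b\xi$.
\item The condition (P1) means that
\begin{equation}\label{P1}
I(x_i\partial_if\cdot\omega_p)=b\,p_i\,I(\omega_p)
\end{equation}
whenever $p_i\ge0$ and the other entries of $p$ are positive, the right hand side being $0$ if $p_i=0$.
\item The composition of a formal period with a constant linear map $V\to V'$ is a formal period. A formal period over $\C$ extends $R$-linearly to one over $R$.
\end{enumerate}

We call $f\in R[x]$ a {\bf $\mu$-constant family} if each $f_t$, $t\in T$, vanishes at $0$ and has there an isolated critical point, with Milnor number independent of $t$.

\begin{lemma}\label{cycles}
Let $I$ be a formal period of a $\mu$-constant family $f$. There is a horizontal section $\Gamma_t\in H(f_t)\otimes V$ on $T$ whose periods have the expansions given by $I$. So $P(f_t,\Gamma_t)$ is the image of $P(I)$ by the evaluation at $t$.
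\end{lemma}

\parag{Proof} By (P4), the value of $I$ at $t$ extends continuously and $\C[[b]]$-linearly to $\C[[x,b]]$. By (P1) and (P2) it induces an $\A$-linear map $E_{f_t}\to\Xi\otimes V$. By (F1) this map comes from a unique $\Gamma_t$. Locally write $\Gamma_t=\sum_j\gamma_j\otimes v_j(t)$ in a horizontal basis $(\gamma_j)$. The maps $I_{\gamma_j}$ are linearly independent at each point, so the $v_j$ are holomorphic by Cramer's rule. Comparing (P3) with (F3) gives $\sum_jI_{\gamma_j}\otimes\xi(v_j)=0$ for all $\xi$. Hence the $v_j$ are constant.\fin

\bigskip

In this situation we write $P(f,\Gamma):=P(I)$.

\begin{lemma}\label{operations}
\begin{enumerate}[i)]
\item Let $I'$, $I''$ be formal periods of $f'(x')$, $f''(x'')$. Then $\omega'\wedge\omega''\mapsto I'(\omega')\otimes I''(\omega'')$, where the expansions are multiplied, is a formal period of $f'(x')+f''(x'')$. Its module is generated by the products of elements of $P(I')$ and $P(I'')$.
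\item Let $I_0$ be a formal period of $f_0$ and let $w\in R[x]$. Assume that the order of $b^{-m}I_0(w^m\omega_p)$ is positive and tends to infinity with $m+|p|$. Then
$$ I(\omega):=\sum_{m\ge0}\frac{(-1)^m}{m!\,b^m}\,I_0(w^m\omega) $$
is a formal period of $f_0+w$.
\end{enumerate}
\end{lemma}

\parag{Proof} For i), the conditions (P1) and (P4) are checked on each factor, and (P2), (P3) hold because $a=b^2\partial_b$ and $\xi$ are derivations. For ii), the assumption justifies computing termwise with $I(\omega)=I_0(e^{-w/b}\omega)$. The three conditions then follow from
$$ (df_0\wedge{}-b\,d)(e^{-w/b}\eta)=e^{-w/b}\big(d(f_0+w)\wedge{}-b\,d\big)\eta $$
and from $b^2\partial_b\,e^{-w/b}=w\,e^{-w/b}$, \ $b\,\xi\,e^{-w/b}=-\xi(w)\,e^{-w/b}$.\fin

\parag{Example} Let $0<i_0,j_0<N$. For the polynomial $y^N+z^N$ put
\begin{equation}\label{fermat}
J_{i_0,j_0}(\omega_{i,j}):=\frac{\Gamma(i/N)\,\Gamma(j/N)}{\Gamma(i_0/N)\,\Gamma(j_0/N)}\ b^{(i+j)/N}\quad\text{if }(i,j)\equiv(i_0,j_0) \bmod N,
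\end{equation}
and $0$ otherwise. It is a formal period, by (\ref{P1}) and the functional equation of Euler's function $\Gamma$.

Given $g\ge1$ and a rational $\eta\in\,]0,1[$, choose $N$ such that $N\eta$ is an integer $>g$. The vector $(J_{c,N\eta-c})_{1\le c\le g}$ is then a formal period of $y^N+z^N$ with module
\begin{equation}\label{select}
b^\eta\,\C[[b]]\otimes\C^g .
\end{equation}

\section{Realization of geometric (a,b)-modules.}

\subsection{The realization theorem.}

\begin{thm}\label{main}
Let $E\subset\Xi\otimes V$ be a geometric (a,b)-module of level $\nu$. There exist a polynomial $f$ in $5\nu+3$ variables, with an isolated critical point at $0$, and $\Gamma\in H(f)\otimes V$ such that
$$ P(f,\Gamma)=E. $$
In particular, an (a,b)-module is a quotient of the Brieskorn module of an isolated hypersurface singularity if and only if it is geometric. The least number $n(E)$ of variables of such a singularity satisfies
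$$ \nu(E)\le n(E)\le5\,\nu(E)+3 . $$
\end{thm}

The proof uses one singularity for each pair of integers $\nu\ge1$, $d\ge2$. Put
$$ A:=\nu d,\qquad M:=2\nu(A+1),\qquad M':=M+\nu A+\nu , $$
choose an integer $L>A(M+M')$, and put $K:=LMM'$. Take the $5\nu+1$ variables $x_0,x_1,\dots,x_\nu$, $y_1,\dots,y_{2\nu}$, $z_1,\dots,z_{2\nu}$ and the two monomials
$$ u:=(x_0\,z_1\cdots z_{2\nu})^{M'},\qquad v:=\big(x_0\,(x_1\cdots x_\nu)^A\,y_1\cdots y_{2\nu}\big)^{M}. $$
Define
$$ F_{\nu,d}:=u^L+v^L+\sum_{i=0}^{\nu}x_i^K+\sum_{j=1}^{2\nu}\big(y_j^K+z_j^K\big). $$
Let $q$ be the exponent vector of the monomial $uv$. All its entries lie in $]0,L[$.

\begin{prop}\label{block}
The polynomial $F_{\nu,d}$ has an isolated critical point at $0$. Let $\chi\in\Xi\otimes W$ have degree $<\nu$ in $\log b$, and exponents in the set $\{2/L+j/d \ :\ 0\le j<A\}$. Put $\mathcal N:=b^\nu\,\C[[b]]\,\C[\vartheta]\chi$. Then $F_{\nu,d}$ has a formal period $I$, depending linearly on $\chi$, such that
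$$ I(\omega_q)\in\chi+\mathcal N\qquad\text{and}\qquad P(I)\subset\A\chi+\mathcal N . $$
\end{prop}

We prove this proposition in section 3.2.

\parag{Proof of theorem \ref{main}} A surjection $E_f\to E$ is surjective on each generalized eigenspace of $\vartheta$ after inverting $b$. So it maps $D(E_f)$ onto $D(E)$, and $\nu(E)\le\nu(E_f)$. With (F2) this gives the lower bound.

Put $D:=D(E)$ and let $\varphi_1,\dots,\varphi_g$ generate $E$ over $\A$. As $b^\nu D\subset bE$, we may remove from them all terms with exponent $>\nu$. Let $d\ge2$ be a common denominator of the exponents of $D$. The exponents of the $\varphi_c$ are then of the form $(j+1)/d$ with $0\le j<A$. Put
$$ \eta:=\frac1d-\frac2L\in\,]0,1[\qquad\text{and}\qquad \chi:=(b^{-\eta}\varphi_c)_{1\le c\le g}\in\Xi\otimes V^g . $$
The proposition \ref{block} applies to $\chi$ and gives a formal period $I$. Multiply it by the formal period with module (\ref{select}), and compose with the natural pairing $V^g\otimes\C^g\to V$. We obtain a formal period of the isolated singularity
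$$ f:=F_{\nu,d}+y^N+z^N . $$
Its module $P$ is generated by the components of the elements of $b^\eta P(I)$.

We have $b^\eta\, b^iQ(\vartheta)\,b^{-\eta}\varphi_c=b^iQ(\vartheta-\eta)\varphi_c$. This element is in $E$ when $\deg Q\le i$, by (\ref{inA}), and it is in $b^\nu D\subset bE$ when $i\ge\nu$. So $P\subset E$, and $P$ contains each $\varphi_c$ modulo $bE$. As $P$ is stable by $a$, we get $P+bE=E$, and $P=E$ by Nakayama's lemma. The lemma \ref{cycles} provides $\Gamma$.\fin

\subsection{The periods of $F_{\nu,d}$.}

We first leave out the monomial $x_0^K$. The polynomial $F_0:=F_{\nu,d}-x_0^K$ has one more monomial than variables, like those studied in [B.13], and we shall write its periods as $\Gamma$-series in the sense of [G-K-Z.89]. The purpose of our choice of exponents is the lemma \ref{gap} below. It shows that all the forms which contribute in low order come from $\omega_q$ by multiplication by monomials of $F_0$.

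Denote by $m_e$ the $5\nu+2$ monomials of $F_0$, and attach to them the numbers $\ell_e$, $\theta_e$ given by the table
$$ \begin{array}{c|ccccc}
m_e & u^L & v^L & x_i^K\ (i\ge1) & y_j^K & z_j^K\\ \hline
\ell_e & -M & M' & -A & -1 & 1\\
\theta_e & 1/L & 1/L & 0&0&0\\
r_e & k & l & \beta_i & \gamma_j & \delta_j
\end{array} $$
The last line names the entries of a vector $r\in\Z^{5\nu+2}$. We write $m^r:=\prod m_e^{r_e}$ and $|r|:=\sum r_e$. We have
\begin{equation}\label{relations}
m^\ell=1,\qquad |\ell|=\nu,\qquad m^\theta=uv,\qquad |\theta|=2/L .
\end{equation}

The exponents of $x_0$, $x_i$, $y_j$, $z_j$ in the Laurent monomial $m^r$, divided by $K$, are respectively
$$ \rho,\qquad \beta_i+A\tau,\qquad \gamma_j+\tau,\qquad \delta_j+\rho-\tau, $$
where $\tau:=l/M'$ and $\rho:=k/M+l/M'$. Let $\Sigma$ be the sum of these $5\nu+1$ numbers, without the first one. As $k+l=M\rho+(\nu A+\nu)\tau$ and $M-2\nu=2\nu A$, we obtain
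\begin{equation}\label{weight}
|r|=2\nu A\,\rho+\Sigma+\nu\tau .
\end{equation}
Call $r$ {\bf admissible} if $m^r$ has no negative exponent and $\beta_i\le A-1$ for at least one $i$. For such an $r$ we have $\tau\ge-1+1/A$, and so
\begin{equation}\label{lower}
|r|>2\nu A\,\rho+\Sigma-\nu .
\end{equation}

\begin{lemma}\label{gap}
If $r$ is admissible and $|r|<\nu$, all entries of $r$ are $\ge0$.
\end{lemma}

\parag{Proof} By (\ref{lower}) we have $\rho<1/A$ and $\Sigma<2\nu$, and by (\ref{weight}) we have $\tau<1$. The contribution of the pair $y_j,z_j$ to $\Sigma$ is $\gamma_j+\delta_j+\rho\ge0$, so the integer $\gamma_j+\delta_j$ is $\ge0$. There are $2\nu$ pairs, so this integer vanishes for some $j$. For this $j$ we get $\delta_j\le\tau\le\delta_j+\rho$. Hence $-1<\delta_j<1$, so $\delta_j=0$ and
$$ 0\le\tau\le\rho<1/A . $$
This gives $l=M'\tau\ge0$ and $k=M(\rho-\tau)\ge0$. The other entries are integers satisfying $\beta_i\ge-A\tau>-1$, \ $\gamma_j\ge-\tau>-1$ and $\delta_j\ge\tau-\rho>-1$.\fin

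\parag{Proof of proposition \ref{block}} {\it The critical point is isolated.} Put $U:=u^L/M$ and $U':=v^L/M'$. At a critical point we have
$$ x_0^K=-(U+U'),\qquad x_i^K=-AU'\ \ (i\ge1),\qquad y_j^K=-U',\qquad z_j^K=-U . $$
Insert this in $u^{LM}=x_0^K\prod z_j^K$ and $v^{LM'}=x_0^K\prod_{i\ge1}x_i^{KA}\prod y_j^K$. With non zero constants $c,c'$ we find
$$ U+U'=c\,U^{2\nu A}\ \text{ if }U\neq0,\qquad U+U'=c'\,U'^{\,2\nu A+\nu}\ \text{ if }U'\ne0 . $$
Suppose that $\max(|U|,|U'|)$ is small and not zero. Then $|U+U'|$ is much smaller than this maximum, so $U$ and $U'$ are both non zero and $U/U'$ is close to $-1$. This contradicts $c\,U^{2\nu A}=c'\,U'^{\,2\nu A+\nu}$. So near the origin $U=U'=0$, and all the coordinates vanish.

\smallskip

{\it A formal period of $F_0$.} For $r\in\Z^{5\nu+2}$ consider the entire function
$$ C_r(\sigma):=\prod_e\frac{(-1)^{r_e}}{\Gamma(1-\theta_e-r_e-\ell_e\sigma)} . $$
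If $1_e$ is the $e$-th basis vector, we have
\begin{equation}\label{contig}
C_{r+1_e}(\sigma)=(\theta_e+r_e+\ell_e\sigma)\,C_r(\sigma).
\end{equation}
We evaluate these functions on the operator $\sigma:=(\vartheta-2/L)/\nu$ of the finite dimensional space $\C[\vartheta]\chi$. Its eigenvalues are among the numbers $j/A$, $0\le j<A$, and its Jordan blocks have size $\le\nu$.

The operator $C_0(\sigma)$ is invertible. Indeed, at $\sigma=j/A$ the arguments of $\Gamma$ for $u^L$ and $v^L$ are not integers, because $L>A$, and the other arguments $1+j$, $1+j/A$, $1-j/A$ are positive. On the other hand, if $\beta_i\ge A$ for all $i$, the $\nu$ factors $1/\Gamma(1-\beta_i+A\sigma)$ vanish at each eigenvalue, and then $C_r(\sigma)=0$.

Write $x^p$ for a monomial in all the $5\nu+1$ variables, and define
\begin{equation}\label{series}
I_0(\omega_p):=\sum_{r\,:\ x^p=uv\cdot m^r}b^{|r|}\,C_r(\sigma)\,C_0(\sigma)^{-1}\chi .
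\end{equation}
The sum is empty unless $p\equiv q$ modulo $L$. In that case $p-q$ has no negative entry, because the entries of $q$ are in $]0,L[$. So only admissible vectors $r$ contribute. For a given $p$, the integer $|r|$ determines $\tau$ by (\ref{weight}), and so it determines $r$. Therefore the series converges $b$-adically, and (P4) follows from (\ref{lower}).

By the lemma \ref{gap}, each non zero term is of one of two kinds:
\begin{itemize}
\item $|r|\ge\nu$, and the term is in $\mathcal N$;
\item $r$ has no negative entry. Then $C_r/C_0$ is a polynomial of degree $\le|r|$ by (\ref{contig}), and the term is in $\A\chi$ by (\ref{inA}).
\end{itemize}
For $p=q$, the only vector of the second kind is $r=0$. So $I_0(\omega_q)\in\chi+\mathcal N$, and $I_0$ takes its values in $\A\chi+\mathcal N$.

We check (P1) and (P2). By (\ref{contig}), the series for $I_0(m_e\omega_p)$ is obtained from (\ref{series}) by replacing $b^{|r|}$ with $b^{|r|+1}(\theta_e+r_e+\ell_e\sigma)$. Let $m_{e,i}$ be the exponent of the $i$-th variable in $m_e$. By (\ref{relations}) we have
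$$ \sum_em_{e,i}\,(\theta_e+r_e+\ell_e\sigma)=p_i,\qquad \sum_e(\theta_e+r_e+\ell_e\sigma)=|r|+\vartheta . $$
The first equality gives (\ref{P1}) for $p_i>0$. For $p_i=0$ both sides of (\ref{P1}) vanish, as the $i$-th exponent of each form involved is divisible by $L$. The second equality gives (P2), since $a\,b^{|r|}=b^{|r|+1}(|r|+\vartheta)$.

\smallskip

{\it Adding $x_0^K$.} Let $h\ge1$. A vector $r$ which contributes to $I_0(x_0^{Kh}\omega_p)$ has $\rho\ge h$. By (\ref{lower}), and as $A\ge2$,
$$ |r|-h>(2\nu A-1)\rho+\Sigma-\nu\ge\nu , $$
and the middle term tends to infinity with $h+|p|$. So the lemma \ref{operations} ii) applies to $w=x_0^K$. It gives a formal period $I$ of $F_{\nu,d}$ which is congruent to $I_0$ modulo $\mathcal N$. All these formulas are linear in $\chi$.\fin

\subsection{Consequences.}

Recall from [B.11], section 3.1, that a $[\lambda]$-primitive theme of rank $k$ is a module $\A\varphi$, where $\varphi\in\Xi_\lambda$ has degree $k-1$ in the logarithm. Its fundamental invariants $\lambda_1,\dots,\lambda_k$ are defined by $F_j/F_{j-1}\simeq E_{\lambda_j}$, where $F_j:=\A\varphi\cap\Xi_\lambda^{(j-1)}$ and $E_\alpha:=b^\alpha\C[[b]]$.

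\begin{cor}\label{themes}
Fix $\lambda\in\Q\,\cap\,]0,1]$ and fundamental invariants $\lambda_1,\dots,\lambda_k$. There exist an isolated singularity $f$, an integer $\nu$ and a linear map
$$ \gamma:\Xi_\lambda^{(k-1)}\big/b^\nu\,\Xi_\lambda^{(k-1)}\longrightarrow H(f) $$
such that $P(f,\gamma(\varphi))=\A\varphi$ for each $\varphi$ which generates a theme with these invariants.
\end{cor}

\parag{Proof} Such a theme has Deligne lattice $\Xi_\lambda^{(k-1)}$. Looking at the graded pieces for the degree in $\log b$, we see that it has codimension $c:=\sum_j(\lambda_j-\lambda)$ in this lattice. So its level is at most $\nu:=\max(k,c+1)$. Apply the proof of the theorem \ref{main} with this $\nu$ and $g=1$. The polynomial $f$ depends only on $\nu$ and $\lambda$, and the formal period depends linearly on the truncation of $\varphi$.\fin

\parag{Remark} A holomorphic family of themes is by definition given locally by a holomorphic map $t\mapsto\varphi(t)$ ([B.11], section 5.1). So each such family with the given invariants, for instance the canonical versal family of [B.11], is locally the family of period modules of this single singularity, over a cycle which moves holomorphically.

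\begin{cor}
For each geometric (a,b)-module $E$ there is an integer $m$ such that $E\otimes E_m$ is a normal submodule of the Brieskorn module of an isolated hypersurface singularity.
\end{cor}

\parag{Proof} For a large integer $\delta$ the module $E^*\otimes E_\delta$ is geometric, so it is a quotient of some $E_f$, with $f$ in $n$ variables. By duality, $E\otimes E_{n-\delta}$ is a normal submodule of $E_f^*\otimes E_n$. The higher residue pairing of K.~Saito identifies this last module with $E_{-f}$ (see [S.89], or [H.02], chapter 10).\fin

\section{Families of geometric (a,b)-modules.}

\subsection{A converse to Griffiths transversality.}

We now let the singularity move and keep the cycles horizontal. Let $T$ and $R$ be as in section 2.2. Let $D=\C[[b]]\otimes D_0\subset\Xi\otimes V$ be a Deligne lattice, and put $D_R:=R[[b]]\otimes D_0$.

\begin{defn}
Assume that the elements of $D$ have degree $<\nu$ in $\log b$. An {\bf algebraic family of lattices of level $\le\nu$} on $T$ is an $R[[b]]$-module $\E$, stable by $a$, with
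$$ b^{\nu-1}D_R\subset\E\subset D_R . $$
It is {\bf transversal} if $b\,\xi\,\E\subset\E$ for each derivation $\xi$ of $R$.
\end{defn}

This is the horizontality condition on classifying spaces of Brieskorn lattices (see [H-S.08]). We do not ask that $D_R/\E$ be locally free over $R$, so the discrete invariants may jump.

\begin{thm}\label{family}
Let $\E$ be an algebraic family of lattices of level $\le\nu$ on $T$. The following properties are equivalent:
\begin{enumerate}[i)]
\item $\E$ is transversal.
\item There exist a $\mu$-constant family $f\in R[x_1,\dots,x_n]$ and a horizontal section $\Gamma_t\in H(f_t)\otimes V$ on $T$ such that $P(f,\Gamma)=\E$.
\end{enumerate}
When they hold, we may take $n=9\nu+1$.
\end{thm}

The implication ii) $\Rightarrow$ i) is (F3). For the converse, fix a presentation $R=\C[t_1,\dots,t_m]/\mathfrak J$. We have to bring arbitrary polynomials in $t$ into the periods, using a bounded number of variables, in such a way that the other forms only produce their derivatives. This is the content of the next proposition.

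\begin{prop}\label{param}
Let $G\in\C[t]\otimes W$ be a vector of polynomials and let $\varepsilon\in\Q\,\cap\,]0,1[$. There is a $\mu$-constant family on $T$, in $4\nu-2$ variables, with a formal period $J$ such that the module $b^{-(2\nu-1)\varepsilon}P(J)$ contains $G_{|T}$ and is contained in
$$ \sum_{|j|<\nu}R[[b]]\ b^{|j|}\,(\partial_t^jG)_{|T}\ +\ b^\nu R[[b]]\otimes W . $$
\end{prop}

The proof uses a sum of $2\nu-1$ families of plane curves, given by the following lemma.

\begin{lemma}\label{curve}
Let $c=(c_1,\dots,c_h)\in R^h$ and $\varepsilon\in\Q\,\cap\,]0,1[$. There is a $\mu$-constant family of plane curve singularities on $T$ with a formal period whose module is
$$ R[[b]]\,b^\varepsilon c+b^{1+\varepsilon}R[[b]]^h . $$
\end{lemma}

\parag{Proof} Choose $N$ such that $N\varepsilon$ is an integer $\ge3$, and so large that there are $h$ distinct pairs $(i_\kappa,j_\kappa)$ of integers in $]0,N[$ with sum $N(1+\varepsilon)$. The polynomial $w:=\sum_\kappa c_\kappa\,y^{i_\kappa-1}z^{j_\kappa-1}$ is homogeneous of degree $>N$, so $y^N+z^N-w$ is a $\mu$-constant family. With the notation (\ref{fermat}), the lemma \ref{operations} ii) gives it the formal period $J$ with components
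$$ J_\kappa(\omega_{i,j})=\sum_{l\ge0}\frac1{l!\,b^l}\,J_{i_\kappa,j_\kappa}(w^l\omega_{i,j}). $$
Indeed the $l$-th term has exponent $(i+j)/N+l(\varepsilon-2/N)$, which is positive and tends to infinity. When this term is not zero, its exponent is congruent to $\varepsilon$ modulo $\Z$, and for $l=0$ it is at least $1+\varepsilon$. So the exponent $\varepsilon$ occurs only for $l=1$ and $i=j=1$.

Put $\mathcal L:=b^{1+\varepsilon}R[[b]]^h$. We find that $J(\omega_{1,1})\in b^\varepsilon c+\mathcal L$, and that $J(\omega_{i,j})\in\mathcal L$ for the other pairs. Finally, for $(i,j)=(i_\kappa,j_\kappa)$ the terms with $l\ge1$ have exponent $>1+\varepsilon$. So $J(\omega_{i_\kappa,j_\kappa})$ is congruent modulo $b\mathcal L$ to the $\kappa$-th basis vector of $\mathcal L$. Hence $\mathcal L\subset P(J)$.\fin

\parag{Proof of proposition \ref{param}} Let $G^\sharp$ be the polynomial in $2\nu-1$ groups of $m$ variables given by the lemma \ref{interp} of the Appendix. Let $\mathcal M\subset\mathbb N^m$ be a finite set containing all the exponents with which one of these groups occurs in $G^\sharp$. For each group take a copy of the family of the lemma \ref{curve}, with $c=(t^\kappa)_{\kappa\in\mathcal M}$. Take the sum of these families in separate variables, and the product of their formal periods. Compose this product with the linear map $(\C^{\mathcal M})^{\otimes(2\nu-1)}\to W$ which sends a product of basis vectors to the corresponding coefficient of $G^\sharp$. Call the result $J$.

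We obtain generators of $P(J)$ by choosing a set $B$ of groups, taking a basis vector times $b^{1+\varepsilon}$ for each group in $B$, and taking $b^\varepsilon c$ for the other groups. Let $G^\sharp_B$ be the polynomial obtained from $G^\sharp$ by putting the groups outside $B$ equal to $t$. The generator is then $b^{(2\nu-1)\varepsilon+|B|}$ times the restriction to $T$ of a coefficient of $G^\sharp_B$ with respect to the variables in $B$.

For $B=\emptyset$ this coefficient is $G(t)$. For $|B|<\nu$ it is a $\C[t]$-linear combination of the $\partial_t^jG$ with $|j|\le|B|$, by the lemma \ref{interp}. For $|B|\ge\nu$ there is nothing to prove.\fin

\parag{Proof of theorem \ref{family}} Assume that $\E$ is transversal. It is finitely generated over the noetherian ring $R[[b]]$, and $b^\nu D_R\subset b\E$. So it has generators $\varphi_1,\dots,\varphi_g$ in $R\otimes D'$, where $D':=D_0\oplus bD_0\oplus\dots\oplus b^{\nu-1}D_0$. Lift their coefficients in a basis of $D'$ as in the lemma \ref{retract} of the Appendix. We obtain
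$$ \tilde\varphi_c=\sum_{\kappa\in\mathcal K}t^\kappa\,\varphi_{c,\kappa},\qquad\varphi_{c,\kappa}\in D', $$
with $\mathcal K\subset\mathbb N^m$ finite and $\tilde\varphi_{c\,|T}=\varphi_c$. This lemma and the transversality give
\begin{equation}\label{jets}
b^{|j|}\,(\partial_t^j\tilde\varphi_c)_{|T}\in\E\qquad\text{for }|j|<\nu .
\end{equation}

Let $d\ge2$ be a common denominator of the exponents of $D$. Put $\eta:=1/d-2/L$ as before, and $\varepsilon:=\eta/(2\nu)$. We use three formal periods:
\begin{itemize}
\item the one of the proposition \ref{block} for $\chi=(b^{-\eta}\varphi_{c,\kappa})_{c,\kappa}$, in $5\nu+1$ variables;
\item the one of the proposition \ref{param} for $G=(t^\kappa)_{\kappa\in\mathcal K}$, in $4\nu-2$ variables;
\item the one with module $b^\varepsilon\C[[b]]\otimes\C^g$ given by (\ref{select}), in $2$ variables.
\end{itemize}
Multiply them and contract the indices $c$ and $\kappa$. This gives a formal period, with values in $\Xi_R\otimes V$, of a $\mu$-constant family $f$ in $9\nu+1$ variables. Let $P$ be its module.

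As $(2\nu-1)\varepsilon+\varepsilon=\eta$, the two propositions show that $P$ is contained in the $R[[b]]$-module generated by $b^\nu D_R$ and by the elements
$$ b^{i+|j|}\,Q(\vartheta-\eta)\,(\partial_t^j\tilde\varphi_c)_{|T}=b^iQ(\vartheta-\eta-|j|)\cdot b^{|j|}(\partial_t^j\tilde\varphi_c)_{|T}, $$
where $\deg Q\le i$ and $|j|<\nu$. These elements are in $\E$ by (\ref{inA}) and (\ref{jets}). So $P\subset\E$.

Now multiply $I(\omega_q)$ by $b^{(2\nu-1)\varepsilon}G_{|T}$ and by the $c$-th generator of $b^\varepsilon\C[[b]]\otimes\C^g$. We see that $P$ contains $\varphi_c$ modulo $b^\nu D_R\subset b\E$. So $P=\E$ by Nakayama's lemma, and the lemma \ref{cycles} provides the horizontal section $\Gamma$.\fin

\subsection{An example which is not a direct summand.}

Transversality also restricts a single module, if we differentiate with respect to its transcendental coefficients. This idea is familiar in Hodge theory (see [E-P.94]). The resulting condition passes to direct summands, whereas by the theorem \ref{main} it cannot pass to quotients.

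Put $\alpha_i:=i/8$ for $i\in[1,7]$. Put $\zeta_i:=\alpha_i^2$ for $i\le6$, and let $\zeta_7$ be a transcendental number. Define
$$ \varphi_0:=\sum_{i=1}^7b^{\alpha_i},\qquad\varphi_1:=\sum_{i=1}^7\zeta_i\,b^{\alpha_i},\qquad E:=\A\varphi_0+\A\varphi_1\subset\Xi . $$

\begin{thm}\label{summand}
The geometric (a,b)-module $E$ is not a direct summand of the Brieskorn module of an isolated hypersurface singularity. The same holds for $E\otimes E_\delta$, for each $\delta\in\Q$.
\end{thm}

\parag{Proof} Let $\xi$ be a derivation of the field $\C$ with $\xi(\zeta_7)=1$, acting on series coefficientwise. For an isolated singularity $f$, the operator $\nabla:=\xi-b^{-1}\xi(f)$ commutes with $b$, with $f+b^2\partial_b$ and with each $\partial_if-b\,\partial_i$. By (\ref{Ef}) it acts on $E_f[b^{-1}]$. It commutes with $a$ and $b$, it satisfies the Leibniz rule with respect to $\xi$, and $b\nabla E_f\subset E_f$. Composing with the inclusion and the projection, we get an operator with the same properties for any direct summand.

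Suppose that $b^\delta E\simeq E\otimes E_\delta$ has such an operator. The $\alpha_i+\delta$ are rational and distinct modulo $\Z$, and $\nabla$ commutes with $\vartheta$. So $\nabla b^{\alpha_i+\delta}=c_i\,b^{\alpha_i+\delta}$ for some $c\in\C^7$.

We multiply vectors of $\C^7$ componentwise. An element $\sum_iw_i\,b^{\alpha_i+1}$ is in $E$ if and only if $w$ is in the span $S$ of $1,\alpha,\zeta,\alpha\zeta$. Applying $b\nabla$ to $b^\delta\varphi_0$ and $b^\delta\varphi_1$ gives $c\in S$ and $\xi(\zeta)+c\zeta\in S$. Hence
$$ (0,\dots,0,1)=\xi(\zeta)=Q(\alpha,\zeta) $$
for a polynomial $Q(X,Y)$ of degree $\le1$ in $X$ and $\le2$ in $Y$. The polynomial $Q(X,X^2)$ has degree $\le5$ and vanishes at $\alpha_1,\dots,\alpha_6$, so it is zero. It has the same coefficients as $Q$. So $Q=0$, a contradiction.\fin

\section{Appendix.}

\subsection{An interpolation lemma.}

The next lemma combines Newton interpolation in several variables (compare [Ke.80]) with polarization. The number of groups of variables in it does not depend on the degree of $G$. This is why the number of variables in the theorem \ref{family} is bounded.

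\begin{lemma}\label{interp}
Let $G$ be a vector of polynomials in $t=(t_1,\dots,t_m)$. There is a vector of polynomials $G^\sharp$ in $2\nu-1$ groups $X^1,\dots,X^{\nu-1},Z^1,\dots,Z^\nu$ of $m$ variables with the following property. For a set $B$ of groups, let $G^\sharp_B$ be obtained by putting all the groups outside $B$ equal to $t$. Then $G^\sharp_\emptyset=G(t)$. Moreover, if $|B|<\nu$, then $G^\sharp_B$ is a linear combination of the vectors $\partial_t^jG(t)$, $|j|\le|B|$, whose coefficients are scalar polynomials in $t$ and the variables in $B$.
\end{lemma}

\parag{Proof} Let $X$ be one more group, and let $\mathfrak a_l$ be the ideal generated by the differences $X_i-Z^l_i$. Write $G(X)=G(Z^1)+\sum_i(X_i-Z_i^1)\,G_i(X,Z^1)$. Expand each $G_i$ in the same way at $X=Z^2$, and continue up to $Z^\nu$. We obtain a polynomial $H(X;Z)$ of degree $\le\nu-1$ in $X$ such that
$$ G(X)\equiv H(X;Z)\quad\text{modulo}\quad\mathfrak a_1\cdots\mathfrak a_\nu . $$
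Let $G^\sharp$ be the polarization of $H$ in $X$. It is the unique polynomial which is symmetric in $X^1,\dots,X^{\nu-1}$, affine in each of them, and equal to $H(X;Z)$ when they are all equal to $X$. By Taylor's formula we have, for any $t$,
$$ G^\sharp=\sum_{C\subset[1,\nu-1]}\frac{(\nu-1-|C|)!}{(\nu-1)!}\ d_X^{|C|}H(t;Z)\big((X^l-t)_{l\in C}\big). $$
Let $B$ consist of $k$ groups $X^l$ and $k'$ groups $Z^l$, with $k+k'<\nu$. In $G^\sharp_B$ only terms with $|C|\le k$ remain. Also $\nu-k'>k$ of the $Z^l$ are equal to $t$, so $G(X)-H(X;Z)$ vanishes to order $>k$ at $X=t$. In the remaining terms we may therefore replace $d_X^{|C|}H(t;Z)$ by $d^{|C|}G(t)$.\fin

\subsection{A lifting lemma.}

\begin{lemma}\label{retract}
Let $R=\C[t]/\mathfrak J$ be smooth over $\C$. We can choose for each $r\in R$ a lift $\tilde r\in\C[t]$ in such a way that, for $|j|<\nu$, the map $r\mapsto(\partial_t^j\tilde r)_{|T}$ is an $R$-linear combination of products of at most $|j|$ derivations of $R$.
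\end{lemma}

\parag{Proof} By smoothness, the projection $\C[t]/\mathfrak J^\nu\to R$ has a section $\pi$ which is a morphism of $\C$-algebras. Let $\tilde r$ be any lift of $\pi(r)$. For $|j|<\nu$ we have $\partial_t^j\mathfrak J^\nu\subset\mathfrak J$, so $\Delta(r):=(\partial_t^j\tilde r)_{|T}$ does not depend on this choice and is $\C$-linear. As $\tilde r_1\tilde r$ lifts $\pi(r_1r)$, the iterated commutators of $\Delta$ with elements of $R$ are computed by those of $\partial_t^j$ with their lifts. So $\Delta$ is a differential operator of order $\le|j|$ on $R$. On a smooth affine variety in characteristic zero, such an operator has the required form.\fin

\section{Bibliography}

\begin{itemize}

\item{[A-G-V]} Arnold, V., Gusein-Zade, S., Varchenko, A. {\it Singularities of differentiable maps}, vol. II, Birkh\"auser (1988).

\item{[B.05]} Barlet, D. {\it Module de Brieskorn et formes hermitiennes pour une singularit\'e isol\'ee d'hypersurface}, Revue Inst. E. Cartan (Nancy) 18 (2005), p. 19--46.

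\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Boll. U.M.I. (9) II (2009), p. 651--697.

\item{[B.11]} Barlet, D. {\it The theme of a vanishing period}, arXiv preprint, October 2011.

\item{[B.13]} Barlet, D. {\it Algebraic differential equations associated to some polynomials}, arXiv:1305.6778.

\item{[B.21]} Barlet, D. {\it Why (a,b)-modules, frescos and themes?}, arXiv:2102.05350.

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103--161.

\item{[E-P.94]} Esnault, H., Paranjape, K. {\it Remarks on absolute de Rham and absolute Hodge cycles}, C. R. Acad. Sci. Paris 319 (1994), p. 67--72.

\item{[G-K-Z.89]} Gelfand, I., Kapranov, M., Zelevinsky, A. {\it Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989), p. 94--106.

\item{[H.99]} Hertling, C. {\it Classifying spaces for polarized mixed Hodge structures and for Brieskorn lattices}, Compositio Math. 116 (1999), p. 1--37.

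\item{[H.02]} Hertling, C. {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151 (2002).

\item{[H-S.08]} Hertling, C., Sevenheck, C. {\it Curvature of classifying spaces for Brieskorn lattices}, J. Geom. Phys. 58 (2008); arXiv:0712.3691.

\item{[K.76]} Kashiwara, M. {\it B-functions and holonomic systems}, Invent. Math. 38 (1976), p. 33--53.

\item{[Ke.80]} Kergin, P. {\it A natural interpolation of $C^K$ functions}, J. Approx. Theory 29 (1980), p. 278--293.

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup. 7 (1974), p. 405--430.

\item{[S.89]} Saito, M. {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), p. 27--72.

\item{[S.91]} Saito, M. {\it Period mapping via Brieskorn modules}, Bull. Soc. Math. France 119 (1991), p. 141--171.

\item{[S-S.85]} Scherk, J., Steenbrink, J. {\it On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), p. 641--665.

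\end{itemize}

\end{document}
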